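\documentclass[11pt]{article}
\title{A Superlinear Lower Bound for Non-$r$-colorable $k$-uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\pr}{\mathsf{Pr}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Lov\'asz suggested that the smallest non-2-colorable $k$-uniform
hypergraph has $\Theta(k2^k)$ edges. We prove that the corresponding statement
for $r$ colors fails already for $r\ge(\ln\ln k)^2$: for every constant $C$ and
all large $k$, every $k$-uniform hypergraph with at most $Ckr^k$ edges is
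$r$-colorable.
\end{abstract}

\section{Introduction}

Let $m(k,r)$ be the least number of edges in a $k$-uniform hypergraph that is
not $r$-colorable. Our main result is a lower bound on this number.

\begin{theo}\label{theo:main}
For every $C>0$ there is a $k_0$ such that $m(k,r)>Ckr^k$ whenever $k\ge k_0$
and $r\ge(\ln\ln k)^2$.
\end{theo}

\noindent
The unbounded factor comes from the removal of single color classes. A set of
vertices is \emph{independent} if it contains no edge.

\begin{prop}\label{prop:peel}
For every $\gamma>0$ there are $k_0$ and $\rho_0$ with the following property.
If $k\ge k_0$ and $\rho\ge\rho_0$, then every $k$-uniform hypergraph with at
most $k\rho^k$ edges has an independent set that meets all but at most
$k(\rho-1-\gamma/k)^k$ edges.
\end{prop}

\noindent
Theorem \ref{theo:main} can be read as a statement about formulas whose
variables take $r$ values. Call a clause \emph{monotone} if it has the form
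$(x_1\ne c\vee\dots\vee x_k\ne c)$, with $k$ distinct variables and one value
$c$. A proper coloring of the variable sets of the clauses satisfies them all.

\begin{coro}
Uniformly for $r\ge(\ln\ln k)^2$, an unsatisfiable conjunction of monotone
clauses of length $k$ has $\omega(kr^k)$ clauses as $k\to\infty$.
\end{coro}

\noindent
Erd\H{o}s \cite{E64} proved $m(k,2)=O(k^22^k)$, and his argument gives
$m(k,r)=O(k^2r^k\ln r)$. Gebauer \cite{G} found explicit non-2-colorable
hypergraphs with $2^{k+o(k)}$ edges, and Kozik \cite{K} improved the error term.
Erd\H{o}s and Lov\'asz \cite{EL} suggested that $k2^k$ is the true order of
$m(k,2)$. The lower bounds closest to ours are
$\Omega((k/\ln k)^{1-1/r}r^{k-1})$, due to Radhakrishnan and Srinivasan
\cite{RS} for $r=2$ and to Cherkashin and Kozik \cite{CK} in general, and
$\Omega(kr^k/\ln k)$ for $r>k$, due to Akolzin and Shabanov \cite{AS}. All of
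these are $o(kr^k)$. For the easier task of finding one large independent set,
the order $kr^k$ corresponds to de Caen's bound on Tur\'an numbers \cite{dC},
which was recently improved in \cite{PI}.

Our proof does not reach any fixed $r$, so it does not decide the original
question of Erd\H{o}s and Lov\'asz. The rate at which it makes $m(k,r)/(kr^k)$
grow is extremely slow.

Several ingredients are borrowed. Recoloring goes back to Beck \cite{B}, and
random vertex labels are used as in \cite{RS,CK}. Splitting off a random set of
vertices, with the $k$-th root of the number of edges as the measure of size,
appears in \cite{CP}. That a balanced coloring of a small set leaves few of its
edges monochromatic is an observation of Erd\H{o}s \cite{E69}. Proposition
\ref{prop:cover} below refines the standard random covering argument, as used
for example in \cite{A}.

\section{Coloring a Hypergraph with Few Edges}

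We write $\ell=\ln k$ and assume that $k$ is large. A \emph{label} is an
exponential random variable with mean $k$. Every vertex $v$ gets a \emph{first
label} $\theta_v$ and a \emph{second label} $\theta'_v$, and all labels are
independent. The density of a label is at most $1/k$, and $j$ given labels all
exceed $t$ with probability $\ee^{-tj/k}$.

\medskip
\emph{Proof of Theorem \ref{theo:main}:}
We remove color classes by Proposition \ref{prop:peel} until only $O(\ln\ell)$
colors are left, and then apply the next statement.

\begin{prop}\label{prop:base}
Let $n$ be the least integer with $4^{(3/2)^n}>k$, and let $s=6n+2$. For large
$k$, every $k$-uniform hypergraph with at most $ks^k\ell^{-12}$ edges is
$s$-colorable.
\end{prop}

\noindent
Here $s\to\infty$ and $s\le16\ln\ell\le r/2$. Put $\gamma=2C+384$ and
\[
\rho_i=s\ell^{-12/k}+(i-s)(1+\gamma/k)\qquad(i\ge s).
\]
Every $k$-uniform hypergraph with at most $k\rho_i^k$ edges is $i$-colorable.
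For $i=s$ this is Proposition \ref{prop:base}, and the step from $i-1$ to $i$ is
Proposition \ref{prop:peel}. Since
$s\ell^{-12/k}\ge s-12s(\ln\ell)/k\ge s-192r/k$, we have
\[
\rho_r\ge r+\frac{\gamma r/2-192r}{k}=r\Bigl(1+\frac Ck\Bigr),
\]
and therefore $k\rho_r^k\ge Ckr^k$. \hfill$\qed$

\medskip
\emph{Proof of Proposition \ref{prop:base}:}
Let $H$ have $m$ edges and put $\lambda=ms^{-k}\le k\ell^{-12}$. Color the
vertices independently and uniformly with $s$ colors, and let $V_c$ be the class
of color $c$. Split the palette into two halves $P$ and $P'$.

A \emph{move} sends a vertex to a color other than its own. A \emph{repair of
$P$} is a set of moves, all to colors of $P'$, with two properties.
\begin{itemize}
\item[(i)] Every edge inside a class $V_c$ with $c\in P$ contains a moved
vertex.
\item[(ii)] Let $c\in P'$, and let $T$ be the set of vertices moved to $c$.
Every edge that lies in $V_c\cup T$ and meets $T$ contains a moved vertex of
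$V_c$.
\end{itemize}
A repair of $P'$ is defined symmetrically. If both repairs exist, carry them
out, choosing any one move for a vertex that has several. An edge that ends up
with the single color $c$ contains no moved vertex of $V_c$. This contradicts
(i) of one repair if the edge lies in $V_c$, and (ii) of the other repair if it
does not. It thus suffices to show that $P$ has a repair with probability
$1-o(1)$.

Name the $3n+1$ classes of $P'$ as
$Y_1,A_1,Z_1,\dots,Y_n,A_n,Z_n,Y_{n+1}$. Let $U_i$ be the union of the classes
from $Y_i$ on, and let $q_i=3(n-i)+4$ be their number. We shall move a set
$T_i$, disjoint from $U_i$, to the color of $Y_i$. Define
\[
a_i=\sum_{h\in H:\ h\subseteq U_i\cup T_i,\ h\cap T_i\ne\emptyset}
q_i^{-|h\setminus T_i|}.
\]
All the sets $T_i$ will lie in $W=\{v:\theta'_v\le\ell^2\}$. With probability
$1-o(1)$,
\begin{equation}\label{eq:fewdefects}
\text{every edge $h\subseteq V_c\cup W$ satisfies $|h\setminus V_c|\le\sqrt k$,
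for every color $c$,}
\end{equation}
because the expected number of exceptions is at most
$s\lambda\sum_{j>\sqrt k}(s\ell^2)^j/j!$.

From every edge that is monochromatic in a color of $P$ take the vertex with
the least second label. Let $T_1$ consist of those among these vertices that lie
in $W$. Then (i) fails with probability at most $s\lambda\ee^{-\ell^2}=o(1)$.

The mean of $a_1$ is the expected number of edges $h\subseteq Y_1\cup T_1$ that
meet $T_1$. For each color $c\in P$ present on such an edge $h$, let $v_c$ be
the vertex of $h\cap V_c$ with the largest second label $\sigma_c$, and let
$f_c$ be an edge from which $v_c$ was taken. Then $f_c\cap h=\{v_c\}$, and the
edges $f_c$ are pairwise disjoint. Fix $h$, the $f_c$ and the $\sigma_c$. The
set $f_c\setminus\{v_c\}$ has the required colors and labels with probability
$s^{1-k}\ee^{-\sigma_c(k-1)/k}$. A vertex of $h$ other than the $v_c$ has them
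with probability at most $s^{-1}(1+\sum_c\sigma_c/k)$. The exponential factors
cancel the factors $1+\sum_c\sigma_c/k$. Integrating over $\sigma_c\le\ell^2$
and summing over $h$, the set of colors present and the $f_c$ gives
\[
\E a_1\le\lambda\,(1+\lambda s\ell^2/k)^s\le2\lambda .
\]
So $a_1\le k/4$ with probability $1-o(1)$. The next statement spends three
colors to raise $a_i/k$ to the power $3/2$.

\begin{prop}\label{prop:round}
Let $4\le q\le\ell$ and $1\le a\le k$. Let $\cG$ be a $k$-uniform hypergraph on
a set $U$ with $|\cG|q^{-k}\le k\ell^{-11}$. Let $\cA$ be a family of subsets of
$U$, with sizes in $[k-\sqrt k,k]$, such that $\sum_{f\in\cA}q^{-|f|}\le a$.
Color $U$ uniformly at random with $q$ colors. Let $Y,A,Z$ be the first three
classes and $U'$ the union of the others. There are sets $M,T\subseteq Y$,
depending only on $Y,A,Z$ and the labels on $Y$, such that with probability
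$1-O(1/\ell)$:
\begin{itemize}
\item[(a)] every member of $\cA$ that lies in $Y$ meets $M\cup T$;
\item[(b)] no edge of $\cG$ lies in $A\cup M$ and meets $M$;
\item[(c)] $T\subseteq W$, and
\[
a':=\sum_{h\in\cG:\ h\subseteq U'\cup T,\ h\cap T\ne\emptyset}
(q-3)^{-|h\setminus T|}\ \le\ a\sqrt{a/k}.
\]
\end{itemize}
\end{prop}

\noindent
For $i=1,\dots,n$ in turn, expose $U_i$ and all colors and labels outside it.
Let $\cG$ consist of the edges inside $U_i$. The mean of $|\cG|q_i^{-k}$ is
$\lambda$, so the hypothesis on $\cG$ fails with probability at most $1/\ell$.
Let $\cA$ consist of the sets $h\setminus T_i$, where $h$ occurs in the sum
$a_i$ and $|h\cap T_i|\le\sqrt k$. Apply Proposition \ref{prop:round} with
$a=k\cdot4^{-(3/2)^{i-1}}\ge1$. Move $M$ to the color of $A_i$, and put
$T_{i+1}=T$. No vertex is moved to the color of $Z_i$.

All rounds succeed with probability $1-O(n/\ell)-o(1)=1-o(1)$. In that case (ii)
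holds for $A_i$ by (b), and for $Y_i$ with $i\le n$ by (a) and
\eqref{eq:fewdefects}. Finally $a_{n+1}<1$ and $q_{n+1}=1$, so the sum $a_{n+1}$
is empty and (ii) holds for $Y_{n+1}$ too. \hfill$\qed$

\medskip
\emph{Proof of Proposition \ref{prop:round}:}
The class $Z$ serves only for comparison. We use Hoeffding's inequality: a sum
of at most $N$ independent symmetric variables with values in $\{0,\pm1\}$ is at
least $t>0$ with probability at most $\exp(-t^2/2N)$.

Let $\cF=\{f\in\cA:f\subseteq Y\}$, so that $\E|\cF|\le k$, and let
\[
Q=\{u:\ g\setminus A=\{u\}\text{ for some }g\in\cG\}.
\]
We have $\E|Q|\le k|\cG|q^{1-k}\le k^2\ell^{-10}$, so $|Q|\le k^2\ell^{-9}$ with
probability at least $1-1/\ell$. Condition on an $A$ for which this holds. Then
$|Q\cap Y|-|Q\cap Z|\le k\ell^{-3}$, except with probability $\ee^{-\ell^3/2}$.
On the other hand, if $|f\cap Q|\ge2k\ell^{-3}$ and we also condition on
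$f\subseteq Y$, then this inequality has probability at most $\ee^{-\ell^3/2}$.
Summing over $f$, we see that the event
\[
\cE_1:\quad|f\cap Q|\le2k\ell^{-3}\ \text{ for all }f\in\cF
\]
has probability $1-O(1/\ell)$.

For $X\subseteq U$ let $S(X)$ be the set of all $u$ such that $u\in f$ and
$f\setminus\{u\}\subseteq X$ for some $f\in\cA$. Put $N=ak\ell^2$ and
$\Delta=\ell\sqrt N$. Let $\cE_2$ be the event that $|S(Y)|\le N$ and
\[
|S(Y\setminus\{u\})\cap A|-|S(Y\setminus\{u\})\cap Z|\le\Delta
\quad\text{for all }u\in Y\cap S(Y).
\]
The map $S$ is increasing and $\E|S(Y)|\le akq$. By Markov's inequality, and by
Hoeffding's inequality given $Y$, the event $\cE_2$ fails with probability at
most $1/\ell+N\ee^{-\ell^2/2}$.

We now define $M$ and $T$, assuming $\cE_1$. For $f\in\cF$ let $u(f)$ be the
vertex of $f\setminus Q$ with the least first label, and let $v(f)$ be the
vertex of $f$ with the least second label. Put $M_0=\{u(f):f\in\cF\}$. For every
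edge $g\subseteq A\cup M_0$ of $\cG$ that meets $M_0$, \emph{reject} the vertex
of $g\cap M_0$ with the largest first label. Let $M$ consist of the vertices of
$M_0$ that are not rejected, and let
\[
T=\{v(f):f\in\cF,\ u(f)\text{ is rejected}\}.
\]
Then (a) and (b) hold. Let $\cE_3$ be the event that $\theta_{u(f)}\le\ell^2$
and $\theta'_{v(f)}\le\ell^2$ for all $f\in\cF$. It implies $T\subseteq W$, and
the probability that $\cE_1$ holds while $\cE_3$ fails is at most
$2k\ee^{-\ell^2/2}$. We are left with bounding $a'$ on
$\cE=\cE_1\cap\cE_2\cap\cE_3$.

Let $h$ occur in the sum $a'$, and let $v$ be the vertex of $h\cap Y=h\cap T$
with the largest second label. Then $v=v(f)$ for some $f\in\cF$ whose vertex
$u=u(f)$ is rejected by some edge $g$. Note that $g\cap Y=g\cap M_0$ is disjoint
from $Q$. The vertex $u$ has the least first label in $f\setminus Q$ and the
largest in $g\cap Y$, so $f\cap g=\{u\}$. In the same way $f\cap h=\{v\}$. Since
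$u\notin Q$, the set $g\cap M_0$ has a second vertex. So the following event
holds.
\[
\cE_{f,g}:\quad\text{some }u'\in g\setminus f\text{ belongs to a member of }\cF .
\]
Given a coloring that satisfies $\cE_1$, the probability that $\theta_u$ is at
most $\ell^2$, is least in $f\setminus Q$ and is largest in $g\cap Y$ is at most
\[
\frac2k\int_0^{\ell^2}(\tau/k)^{|g\cap Y|-1}\,\ee^{-\tau}\,d\tau .
\]
The analogous bound holds for $\theta'_v$ and $h$. Hence
\begin{equation}\label{eq:triples}
\E[a'\one_{\cE}]\le\frac4{k^2}\int_0^{\ell^2}\!\!\int_0^{\ell^2}
\sum_{f,g,h}\E\bigl[\Phi\,\one_{\cE_2\cap\cE_{f,g}}\bigr]\,d\tau\,d\sigma ,
\end{equation}
where the sum is over $f\in\cA$ and $g,h\in\cG$ with $|f\cap g|=|f\cap h|=1$,
and
\[
\Phi=\ee^{-\tau-\sigma}\prod_{x\in f}\one_Y(x)
\prod_{x\in g\setminus f}\Bigl(\one_A(x)+\frac\tau k\one_Y(x)\Bigr)
\prod_{x\in h\setminus f}\Bigl(\frac{\one_{U'}(x)}{q-3}+\frac\sigma k\one_Y(x)\Bigr).
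\]
In $\E\Phi$, a vertex outside $f$ contributes the factor $(1+\tau/k)/q$ if it
lies in $g$ only, and $(1+\sigma/k)/q$ if it lies in $h$ only. If it lies in
both, it contributes $\tau\sigma/(qk^2)\le1/(q^2k)$. So
$\E\Phi\le q^{-|f|-2k+2}$, with an additional factor $1/k$ if $g\setminus f$ and
$h\setminus f$ intersect.

Suppose that they are disjoint. Take a coloring in $\cE_2\cap\cE_{f,g}$ and
change the color of $u'$ from that of $Y$ to that of $A$. For fixed $u'$ this
map is injective, preserves probabilities and multiplies $\Phi$ by $k/\tau$. The
new coloring has $u'\in A\cap S(Y)$, and it lies in the event
\[
\cE':\quad|S(Y)|\le N\ \text{ and }\ |S(Y)\cap A|-|S(Y)\cap Z|\le\Delta+1 .
\]
Summing over $u'$ we get
\[
\E\bigl[\Phi\,\one_{\cE_2\cap\cE_{f,g}}\bigr]
\le\frac\tau k\,\E\bigl[\Phi\,|g\cap A\cap S(Y)|\,\one_{\cE'}\bigr].
\]
Weight the colorings by $\Phi$ and condition on $Y$. Then
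$g\setminus Y\subseteq A$ and $h\setminus Y\subseteq U'$. The other vertices
outside $Y$ are independent, and each is equally likely to be in $A$ or in $Z$.
The number $|g\cap A\cap S(Y)|$ is now fixed. If it exceeds $2\Delta+1$, then
$\cE'$ has probability at most $\ee^{-\ell^2/2}$. So the right-hand side above
is at most
\[
\frac{\ell^2}k\bigl(2\Delta+1+k\ee^{-\ell^2/2}\bigr)\,\E\Phi
\le3\ell^4\sqrt{a/k}\ \E\Phi .
\]
In both cases, therefore, a term of the sum in \eqref{eq:triples} is at most
$3\ell^4\sqrt{a/k}\,q^{-|f|-2k+2}$. It follows that
\[
\E[a'\one_{\cE}]\le\frac{12\ell^8q^2}{k^2}\,\bigl(|\cG|q^{-k}\bigr)^2\,a\sqrt{a/k}
\le12\ell^{-12}a\sqrt{a/k},
\]
and Markov's inequality gives (c). \hfill$\qed$

\medskip
\emph{Proof of Proposition \ref{prop:peel}:}
If we delete all vertices with label at most $K$, then a set $f$ stays intact
with probability $\ee^{-K|f|/k}$. The next statement lowers this probability by
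any constant factor, for about one more unit of deletion time. It is proved at
the end of the section.

\begin{prop}\label{prop:cover}
For every $\delta\in(0,1)$ there are constants $0<K\le L$ with the following
property. Let $\cF$ be a finite family of subsets of a finite set, repetitions
allowed, with sizes in $[k/2,k]$. Put
$z(v)=\sum_{f\in\cF,\,f\ni v}\ee^{-K|f|/k}$. There is a random set $T$ with
$\{v:\theta_v\le K\}\subseteq T\subseteq\{v:\theta_v\le L\}$ such that, for all
$v$ and all $f\in\cF$,
\[
\pr(v\in T)\le\frac{K+1+\delta z(v)}k,\qquad
\pr(f\cap T=\emptyset)\le\delta\,\ee^{-K|f|/k}.
\]
\end{prop}

\noindent
Put $C=\ee^{\gamma+6}$. We choose a large integer $i_0$, then a small $\delta$,
then $K$ and $L$ by Proposition \ref{prop:cover}, and finally $k_0$ and
$\rho_0$. Let $p=C^{1/k}/\rho$, so that $p$ is small and the hypergraph has at
most $Ckp^{-k}$ edges. We construct a random independent set $I$ such that
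\begin{equation}\label{eq:spread}
\pr(g\cap I=\emptyset)\le(1-p)^k\ee^{4p}\quad\text{for every edge }g .
\end{equation}
This is enough, because
$\rho(1-p)\ee^{4p/k}\le\rho-C^{1/k}(1-5/k)\le\rho-1-\gamma/k$.

Let $S_i=\{v:\deg(v)p^{k-1}>2^i\}$. Summing the degrees gives
$p|S_i|\le Ck^22^{-i}$. The \emph{level} of an edge $e$ is the least $i\ge i_0$
with $|e\setminus S_i|\ge k/2$, and for this $i$ we put
$e^\circ=e\setminus S_i$. The vertices outside $S_{i_0}$ are \emph{light}. The
set $I$ is built in three steps.
\begin{enumerate}
\item Put each vertex $v$ into a set $A$ independently with probability $p_v$,
where $p_v=p\,\ee^{K/k}$ if $v$ is light and $p_v=p$ otherwise.
\item Apply Proposition \ref{prop:cover} to the light vertices of $A$ and to the
sets $e^\circ$, where $e\subseteq A$ has level $i_0$. Delete $T$ from $A$.
\item Go through the remaining vertices in increasing order of second labels.
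Delete $v$ if some edge $e$ with $v\in e^\circ$ still lies in the current set.
\end{enumerate}
What remains is an independent set $I$.

Let $A'$ be $A$ without its light vertices of first label at most $K$. Then
$A\setminus T\subseteq A'$, and $A'$ contains each vertex independently with
probability $p$. Let $D_i(v)$ count the edges $e$ of level $i$ with
$v\in e^\circ$ and $e\setminus\{v\}\subseteq A'$. Such edges exist only if
$v\notin S_i$, so $\E D_i(v)\le2^i$. We claim that
\begin{equation}\label{eq:levels}
\E\sqrt{D_i(v)}=O(C2^{-i/2})\qquad(i>i_0),
\end{equation}
with an absolute implied constant.

A binomial variable with mean $\mu$ deviates from $\mu$ by $k/8$ or more with
probability $O(\mu^2/k^4)$. For $\mu\ge1$ this follows from the fourth moment,
and for $\mu<1$ from the bound $\mu^j/j!$ with $j=\lceil k/8\rceil$. So the
event $\cE$ that $|A'\cap S_{i-1}|\ge p|S_{i-1}|+k/8$ has probability
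$O(C^24^{-i})$. An edge $e$ of level $i$ has more than $k/2$ vertices in
$S_{i-1}$. Given $e\setminus\{v\}\subseteq A'$, the mean of $|A'\cap S_{i-1}|$
is therefore at least $p|S_{i-1}|+k/4$, and now the complement of $\cE$ has
probability $O(C^24^{-i})$. By the Cauchy--Schwarz inequality,
\[
\E\sqrt{D_i(v)}\le\sqrt{\E[D_i(v)\one_{\overline{\cE}}]}
+\sqrt{\pr(\cE)\,\E D_i(v)},
\]
and \eqref{eq:levels} follows.

Now fix an edge $g$, with $k'$ light vertices. We split the event
$g\cap I=\emptyset$ according to $J=A\cap g$. The case $J=\emptyset$ has
probability
\[
P_0=\prod_{v\in g}(1-p_v)\le(1-p)^k\exp(-pKk'/k).
\]

Next condition on $J=\{v\}$. If $v$ is light, then $z(v)$ has conditional mean
at most $\deg(v)p^{k-1}\le2^{i_0}$. For $\delta\le2^{-i_0}$, the vertex $v$ is
thus deleted in step 2 with probability at most $(K+2)/k$. For any $v$, let $D$
count the edges $e\subseteq A\setminus T$ with $v\in e^\circ$. If $v$ is deleted
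in step 3, then it has the least second label in $e^\circ$ for one of these
edges. Given $A$ and $T$, this has probability at most
\[
\frac1k\int_0^\infty\min\bigl(1,D\ee^{-\sigma/3}\bigr)\,d\sigma
\le\frac1k\int_0^\infty\sqrt D\,\ee^{-\sigma/6}\,d\sigma=\frac{6\sqrt D}k .
\]
The edges of level $i_0$ contribute at most $\delta2^{i_0}$ to the conditional
mean of $D$. Those of level $i>i_0$ contribute at most $D_i(v)$ to $D$, and the
conditioning makes $D_i(v)$ stochastically smaller. So by \eqref{eq:levels} the
conditional mean of $\sqrt D$ is at most
$\sqrt{\delta2^{i_0}}+O(C2^{-i_0/2})$. We choose $i_0$ and $\delta$ to make this
at most $1/6$. Altogether, the sets $J$ of size one contribute at most
\[
(1+o(1))\,P_0\,p\,(Kk'/k+3),
\]
where $o(1)$ tends to zero as $p\to0$ and $k\to\infty$.

Finally let $|J|=j\ge2$. We have $\pr(A\cap g=J)\le P_0(2p)^j$, and we condition
on this event. All of $J$ is deleted in step 2 with probability at most
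$(L/k)^j$. If all of $J$ is deleted in some other way, let $v$ be its last
vertex to be deleted in step 3, and put $\sigma=\theta'_v$. Every other vertex
$x\in J$ has $\theta_x\le L$ or $\theta'_x\le\sigma$. Moreover, some edge $e$
with $v\in e^\circ$ satisfies $e\setminus\{v\}\subseteq A'\setminus g$, and all
second labels on $e^\circ\setminus\{v\}$ exceed $\sigma$. For fixed $\sigma$
this last event depends only on vertices outside $g$. Its probability is at most
\[
\ee^{-\sigma/6}\sum_{i\ge i_0}\E\sqrt{D_i(v)}\le B\,\ee^{-\sigma/6}
\]
for a constant $B=B(\gamma)$. The sets $J$ of size at least two therefore
contribute at most
\[
P_0\sum_{j\ge2}\frac{(2pL)^j}{j!}
+2pBP_0\int_0^\infty\bigl(\ee^{2p(L+\sigma)}-1\bigr)\ee^{-\sigma/6}\,d\sigma
=O_\gamma(p^2)\,P_0 .
\]
Adding the three cases, we find that for small $p$ and large $k$
\[
\pr(g\cap I=\emptyset)\le P_0\bigl(1+p(Kk'/k+4)\bigr)\le(1-p)^k\ee^{4p},
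\]
which is \eqref{eq:spread}. \hfill$\qed$

\medskip
\emph{Proof of Proposition \ref{prop:cover}:}
The plan is to find a time at which the surviving sets through a typical vertex
overlap very little. From then on they survive almost independently, and we
spend the additional unit of time on the vertices where unusually many survive.

We first fix the constants. Let
\[
\Lambda=4\ln\frac2\delta,\qquad R=\frac{4\Lambda}\delta,\qquad
j=\lceil8R\Lambda\rceil,\qquad\varepsilon=\frac1{2j^2},
\]
\[
R'=\frac{4\Lambda R^2}{\delta\varepsilon^3},\qquad
N=\Bigl\lceil\frac{8\Lambda(1+R')(1+R)^2}{\varepsilon^3}\Bigr\rceil .
\]
To every $h\ge1$ we attach the numbers
\[
n=R\,\ee^h,\qquad M=(n/\varepsilon)^j,\qquad
\eta=\frac{\delta\Lambda^2}{192M^2hn},\qquad R''=\frac{4\Lambda}{\delta\eta},
\]
and a number $\zeta=\zeta(h)\in(0,1/2)$ with $R''\ee^h\zeta\le\eta$ and
$\exp(hj^2\zeta)\le2$. Put $h_1=1$, $h_{i+1}=h_i+1/\zeta(h_i)$ and $K=h_{N+1}$.

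The vertex $v$ is \emph{hit} at time $\theta_v$, and a member of $\cF$ is
\emph{alive} until one of its vertices is hit. For $0\le t\le K$ let $w_f(t)$ be
$\ee^{-(K-t)|f|/k}$ if $f$ is alive at time $t$, and $0$ otherwise. This is the
conditional probability that $f$ is alive at time $K$. Hence
$Z_v(t)=\sum_{f\ni v}w_f(t)$ is a martingale with mean $z(v)$.

For $1\le i\le N$, call two members of $\cF$ \emph{$i$-close} if they share more
than $\zeta(h_i)k$ vertices. Each member is $i$-close to itself. Let $P_v^i$ be
the sum of $w_f(K-h_i)\,w_{f'}(K-h_i)$ over all ordered $i$-close pairs $(f,f')$
with $v\in f\cap f'$. We show that
\begin{equation}\label{eq:epochs}
\sum_{i=1}^N\E\,\frac{P_v^i}{(1+Z_v(K-h_{i+1}))\,(1+Z_v(K-h_i))^2}\le2 .
\end{equation}
Write $t_0=K-h_{i+1}$, $t=K-h_i$, $Z_0=Z_v(t_0)$ and $Z=Z_v(t)$, and condition
on the history up to time $t_0$. Suppose that $f\ni v$ is alive at time $t$.
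Decide afresh which vertices of $f$ are hit during $(t_0,t]$, and let
$\widetilde Z\le Z$ be the new value of $Z$. Given that $f$ was alive,
$\widetilde Z$ has the law that $Z$ has without this condition. Each set that is
$i$-close to $f$ receives a fresh hit with probability at least $1-1/\ee>1/2$.
Also
\[
\frac1{1+\widetilde Z}-\frac1{1+Z}\ge\frac{Z-\widetilde Z}{(1+Z)^2}.
\]
Multiply this by $w_f(t)$, take expectations and sum over $f\ni v$. The result
is
\[
\frac12\,\E\frac{P_v^i}{(1+Z)^2}\le Z_0\,\E\frac1{1+Z}-\E\frac Z{1+Z}
=(1+Z_0)\Bigl(\E\frac1{1+Z}-\frac1{1+Z_0}\Bigr).
\]
Divide by $1+Z_0$, average over the history and sum over $i$. The right-hand
sides telescope to at most $1$, which proves \eqref{eq:epochs}.

Now pick $i\in\{1,\dots,N\}$ uniformly, independently of the labels, and let
$h=h_i$. From here on $w_f$, $Z_v$, $P_v$ and the word close refer to this $i$
and to the time $K-h$. We consider only the sets alive at that time, and say
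that such a set \emph{survives} if it is still alive at time $K$. We have
$P_v\le Z_v^2$ and $\pr(Z_v(K-h_{i+1})>R')\le z(v)/R'$. So \eqref{eq:epochs}
gives
\begin{equation}\label{eq:close}
\E\bigl[P_v\one_{Z_v\le R}\bigr]\le\frac{2(1+R')(1+R)^2}N+\frac{R^2z(v)}{R'}
\le\frac{\varepsilon^3}{4\Lambda}\bigl(1+\delta z(v)\bigr).
\end{equation}

Call $v$ \emph{huge} if $Z_v>R''$, and call a set \emph{settled} if it has at
least $\eta k$ huge vertices. Call $v$ \emph{regular} if $Z_v\le R$ and
$P_v\le\varepsilon^3$. As $w_f\ge\ee^{-h}$, a regular vertex lies in at most $n$
sets.

Let $v$ be regular. A set $f\ni v$ is \emph{crowded at $v$} if the sets through
$v$ that are close to $f$ have total weight more than $\varepsilon^2$. The
crowded sets have total weight at most $\varepsilon$. Let $Z'_v$ be the total
weight of the sets through $v$ that are neither settled nor crowded at $v$. If
$Z'_v\ge\varepsilon$, we call these sets \emph{rich at $v$}. Otherwise no set is
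rich at $v$. The unsettled sets through $v$ that are not rich are \emph{poor at
$v$}. Their total weight is at most $2\varepsilon$. A \emph{star at $v$} is an
ordered $j$-tuple of sets that are rich at $v$, no two of which are close.

Let $y_v$ be the sum of those of the following terms that apply.
\begin{enumerate}
\item $\Lambda/\eta$, if $v$ is huge.
\item $\Lambda$, if $v$ is not regular.
\item $\Lambda$, if $v$ is regular and some set that is poor at $v$ survives.
\item The number of stars at $v$ all of whose sets survive, divided by
$4(Z'_v)^j$, if $v$ is regular and $Z'_v\ge\varepsilon$.
\end{enumerate}
Put $T=\{v:\theta_v\le K+y_v\}$. The fourth term is at most $M$, so $K+y_v$ is
bounded by a constant $L$ that depends only on $\delta$. The numbers $y_v$ are
determined by $i$ and the history up to time $K$, and the labels are memoryless.
It therefore suffices to prove
\begin{equation}\label{eq:goal}
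\E y_v\le1+\delta z(v)\qquad\text{and}\qquad
\pr\Bigl(\sum_{v\in f}y_v<\frac{\Lambda k}4\Bigm|f\text{ survives}\Bigr)
\le\frac\delta2 ,
\end{equation}
since $\ee^{-\Lambda/4}=\delta/2$.

By Markov's inequality the first term has mean at most $\delta z(v)/4$. By
Markov's inequality and \eqref{eq:close}, the second has mean at most
$1/4+\delta z(v)/2$. The third has mean at most $2\varepsilon\Lambda\le1/4$. The
sets $f_1,\dots,f_j$ of a star all survive with probability
$\exp(-h|f_1\cup\dots\cup f_j|/k)$, which lies between $\prod_bw_{f_b}$ and
$2\prod_bw_{f_b}$. So the fourth term has mean at most $1/2$. This proves the
first half of \eqref{eq:goal}.

For the second half, condition on $i$, on the history up to time $K-h$, and on
the survival of $f$. If $f$ is settled, the first terms already add up to at
least $\Lambda k$. Let $f$ be unsettled. Then $y_v\ge\Lambda$ for every $v\in f$
at which $f$ is not rich. If $f$ is rich at $v$, let $X_v\le M$ be the part of
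the fourth term that comes from stars containing $f$. Build such a star by
choosing the position of $f$ and then the other sets one at a time. Every set
chosen so far excludes weight at most $\varepsilon^2\le\varepsilon Z'_v$. Hence
\[
\E X_v\ge\frac{j\,\bigl((1-j\varepsilon)Z'_v\bigr)^{j-1}}{4(Z'_v)^j}
\ge\frac j{8R}\ge\Lambda .
\]

We finish by bounding the variance of $\sum_vX_v$. Let $V_v$ be the union of the
sets $f'\setminus f$, where $f'\ni v$ is unsettled and not close to $f$. The
variable $X_v$ depends only on which vertices of $V_v$ are hit during $(K-h,K]$.
If we ignore the hits in $V_u\cap V_v$, then $X_u$ and $X_v$ become independent.
Such a hit occurs with probability at most $h|V_u\cap V_v|/k$, so the covariance
of $X_u$ and $X_v$ is at most $3M^2h|V_u\cap V_v|/k$.

Let $d_x$ count the vertices $v$ such that $f$ is rich at $v$ and $x\in V_v$.
Then $d_x\le k$ and $\sum_xd_x\le nk^2$. The huge vertices $x$ contribute at
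most $\eta nk^2$ to this sum. A vertex $x$ that is not huge lies in at most
$R''\ee^h$ sets, so $d_x\le R''\ee^h\zeta k\le\eta k$. Thus
$\sum_xd_x^2\le2\eta nk^3$, and
\[
\operatorname{Var}\Bigl(\sum_vX_v\Bigr)\le\frac{3M^2h}k\sum_xd_x^2
\le6M^2hn\eta k^2=\frac\delta2\Bigl(\frac{\Lambda k}4\Bigr)^2 .
\]
By Chebyshev's inequality, with probability at least $1-\delta/2$ we have
$\sum_{v\in f}y_v\ge\Lambda|f|-\Lambda k/4\ge\Lambda k/4$. This completes the
proof of \eqref{eq:goal}. \hfill$\qed$

\end{document}
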